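\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defi}[equation]{Definition}

\newcommand{\s}{{\sf S}}
\newcommand{\Par}{{\mathscr P}}
\newcommand{\dbl}{\mathrm{dbl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\bHom}{\overline{\mathrm{Hom}}}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Spin representations with a long first part]{Composition factors of spin representations of symmetric groups with a long first part in characteristic 2}
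\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $a>n/2+2$ we classify the irreducible modules occurring in the reductions modulo 2 of the spin representations labeled by partitions of $n$ with first part at least $a$. The number of parts is arbitrary. We show that these rows of the decomposition matrix form an invertible square matrix when $a>\lceil 2n/3\rceil$, and we locate the first non-zero spin entry in the column of the trivial module.
\end{abstract}

\maketitle

\section{Introduction}

The spin representations of a double cover $\widetilde\s_n$ of the symmetric group $\s_n$ are those on which the central involution acts as $-1$. By Schur \cite{schur}, each partition $\la$ in the set $\Par_2(n)$ of strict partitions of $n$ labels either one complex irreducible spin representation $S(\la,0)$ or two, $S(\la,\pm)$. After reduction modulo 2 their composition factors are among the irreducible $\s_n$-modules $D^\mu$ with $\mu\in\Par_2(n)$. The multiplicities $[S(\la,\eps):D^\mu]$ are unknown in general, and so is the position of the non-zero ones.

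Benson \cite{ben} and Bessenrodt and Olsson \cite{bo} found the least dominant composition factor of each $S(\la,\eps)$. Their result implies that $\la_1\leq\mu_1+\mu_2$ whenever $D^\mu$ occurs in $S(\la,\eps)$. Morotti reduced the case $\la_1=\mu_1+\mu_2$ to smaller $n$ in \cite{m3}, and found a restriction on the number of parts of $\mu$ in \cite{m2}. Wales \cite{wales} decomposed the representations with $\la_1\geq n-1$.

Our starting point is Morotti's paper \cite{m1} on partitions $\la$ with at most two parts. She showed that every composition factor is then labeled by the double of a partition, unless $\la_1\leq n/2+2$. She also observed that with three parts this fails, since $S((11,5,1),0)$ contains the trivial module.

We treat the whole range $\la_1>n/2+2$, with any number of parts. For $\mu\in\Par_2(n)$ put $\de_\mu:=1$ if $\mu_1-\mu_2$ is odd and $\de_\mu:=2$ if it is even.

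\begin{theor}\label{tmain}
Let $n/2+2<a\leq n$ and $\mu\in\Par_2(n)$. Then $D^\mu$ is a composition factor of some $S(\la,\eps)$ with $\la_1\geq a$ if and only if one of the following holds:
\begin{itemize}
\item $\mu_1-\mu_2\leq 2$ and $\mu_1+\mu_2\geq a$,
\item $\mu_2-\mu_3\leq 2$ and $2\mu_2+\de_\mu\geq a$,
\item $\lceil 2\mu_1/3\rceil\geq a$.
\end{itemize}
\end{theor}

The assumption on $a$ cannot be weakened to $a\geq n/2+2$. For example $D^{(9,3)}$ occurs in $S((8,4),0)$ by \cite[Theorem 1.4]{m1}. Theorem \ref{tmain} will follow from bounds on the following invariant of a column of the decomposition matrix.

\begin{defi}
For $\mu\in\Par_2(n)$ let $w(\mu)$ be the largest first part of a partition $\la\in\Par_2(n)$ with $[S(\la,\eps):D^\mu]>0$.
\end{defi}

\begin{theor}\label{tw}
Let $n\geq1$ and $\mu\in\Par_2(n)$. Then
\[\lceil 2\mu_1/3\rceil\leq w(\mu)\leq\max\{\lceil 2\mu_1/3\rceil,\,2\mu_2+\de_\mu\}.\]
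If $\mu_1-\mu_2\leq2$ or $\mu_2-\mu_3\leq 2$ then the second inequality is an equality. In all other cases $w(\mu)\leq\max\{\lceil 2\mu_1/3\rceil,\,n/2+2\}$.
\end{theor}

In particular $w(\mu)=\lceil 2\mu_1/3\rceil$ whenever $\mu_1\geq3\mu_2+2$. For the trivial module we can identify the first row in which it occurs.

\begin{theor}\label{ttriv}
The lexicographically largest $\la\in\Par_2(n)$ for which $S(\la,\eps)$ has a trivial composition factor is
\[\ga(n):=(n-\lfloor n/3\rfloor,\ \lfloor n/3\rfloor-\lfloor n/9\rfloor,\ \lfloor n/9\rfloor-\lfloor n/27\rfloor,\ \ldots).\]
Further, if $n\geq3$, $\nu\in\Par_2(\lfloor n/3\rfloor)$ and $S(\nu,\eps')$ has a trivial composition factor, then so does $S((\lceil 2n/3\rceil,\nu_1,\nu_2,\ldots),\eps)$.
\end{theor}

Beyond $\lceil 2n/3\rceil$ only the first family in Theorem \ref{tmain} survives. Write $\dbl(b):=(\lceil(b+1)/2\rceil,\lfloor(b-1)/2\rfloor)$.

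\begin{theor}\label{tsquare}
Let $\lceil 2n/3\rceil<a\leq n$. The composition factors of the modules $S(\la,\eps)$ with $\la_1\geq a$ are exactly the $D^{(\dbl(b),\nu)}$ with $a\leq b\leq n$ and $\nu\in\Par_2(n-b)$. Taking one row for each $\la$, the corresponding part of the decomposition matrix is square and invertible over $\mathbb Q$.
\end{theor}

By Theorem \ref{ttriv} this description fails at $a=\lceil 2n/3\rceil$ for every $n\geq3$.

These theorems concern the position of the non-zero decomposition numbers. We do not determine their values, and the classification for $a\leq n/2+2$ remains open.

The upper bounds come from residue sequences, which we construct by combining James' ladders \cite[6.3]{jk} with Donkin's tensor product formula \cite{d}. The passage between symmetric groups and tilting modules is that of \cite{bk,d,e}. To find the trivial module we use the quotient of the category of tilting $SL_2$-modules that underlies the category $\mathrm{Ver}_4$ of Benson and Etingof \cite{be}. Coulembier related this category to basic spin modules in \cite[Theorem 5.4.2]{c1}, and he evaluates tilting characters at 2-power roots of unity in \cite{c2}.

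Sections \ref{s2} and \ref{s3} collect the results we need on symmetric groups and on tilting modules. The residue sequences are constructed in Section \ref{s4}. Theorem \ref{ttriv} is proved in Section \ref{s5} and the other theorems in Section \ref{s6}. Appendix \ref{app} contains examples.

\section{Notation and basic results}\label{s2}

Let $F$ be an algebraically closed field of characteristic 2. Parts of a partition beyond its length are taken to be 0. We write $S(\la)$ for $S(\la,0)$ or $S(\la,+)\oplus S(\la,-)$, and identify it with its reduction modulo 2 in the Grothendieck group of $F\s_n$. Since $S(\la,+)$ and $S(\la,-)$ have the same Brauer character, $S(\la)$ and $S(\la,\eps)$ have the same set of composition factors.

Let $\one_n$ be the trivial $F\s_n$-module and let $B_n:=D^{\dbl(n)}$. By \cite{ben,wales}, $B_n$ is the only composition factor of $S((n))$. For modules $M$ of $\s_a$ and $M'$ of $\s_c$ let $M\circ M'$ be the $\s_{a+c}$-module induced from $M\boxtimes M'$.

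The residue of a node $(r,j)$ is $j-r$ modulo 2. Its bar-residue is $\pi_j:=\lfloor j/2\rfloor$ modulo 2, so that
\[\pi_1\pi_2\pi_3\ldots=0\,11\,00\,11\,00\ldots.\]
Restriction from $\s_n$ to $\s_{n-1}$ is the sum of the usual exact functors $e_0$ and $e_1$. The spin branching rule \cite{s} and the description of the blocks in \cite{bo} give the next lemma (see also \cite{f}).

\begin{lemma}\label{lbr}
In the Grothendieck group $e_iS(\la)$ is a sum, with positive multiplicities, of those $S(\nu)$ for which $\nu$ is strict and is obtained from $\la$ by removing a node of bar-residue $i$.
\end{lemma}

Schur's character formula \cite[Theorem 7.1]{s} can be stated as follows, by rescaling each power sum $p_k$ in the Frobenius characteristic map.

\begin{lemma}\label{lQ}
The sum of the complexified Grothendieck groups of the algebras $F\s_n$, with product $\circ$, is isomorphic to $\mathbb C[p_1,p_3,p_5,\ldots]$ in such a way that $S(\la)$ corresponds to a non-zero multiple of Schur's function $Q_\la$.
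\end{lemma}

We need only two properties of normal nodes. Whether a removable node is normal does not depend on the rows below it. A removable node is normal if no addable node above it has the same residue.

\begin{lemma}\cite[Theorem 1.4]{k}\label{lK}
If $A$ is a normal node of $\mu$ of residue $i$, and $\mu$ and $\mu\setminus\{A\}$ are strict, then $D^{\mu\setminus\{A\}}$ is a composition factor of $e_iD^\mu$.
\end{lemma}

\begin{lemma}\label{lind}
Let $1\leq a\leq n$ and $\mu\in\Par_2(n)$. Then $D^\mu$ occurs in some $S(\la)$ with $\la_1\geq a$ if and only if it is a composition factor of $\mathrm{Ind}_{\s_a}^{\s_n}B_a$.
\end{lemma}

\begin{proof}
By the branching rule, the constituents of $\mathrm{Ind}_{\widetilde\s_a}^{\widetilde\s_n}S((a))$ are exactly the $S(\la,\eps)$ with $\la_1\geq a$. Now reduce modulo 2.
\end{proof}

The case $a=1$ shows that $w(\mu)$ is well defined.

\begin{lemma}\label{lcut}
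If $\mu$ is a non-empty strict partition and $r\geq1$ then $w(\mu)\geq w((\mu_1,\ldots,\mu_r))$.
\end{lemma}

\begin{proof}
Let $\al=(\mu_1,\ldots,\mu_r)$ and $\be=(\mu_{r+1},\mu_{r+2},\ldots)$. The conjugate partitions satisfy $\mu'=\al'+\be'$. So the simple $GL_{|\mu|}$-module $L(\mu')$ is a composition factor of $L(\al')\otimes L(\be')$. Applying the Schur functor, $D^\mu$ is a composition factor of $D^\al\circ D^\be$, and hence of $\mathrm{Ind}_{\s_{|\al|}}^{\s_{|\mu|}}D^\al$. The claim follows from Lemma \ref{lind}.
\end{proof}

A word $\mathbf i=i_1\ldots i_n$ in the letters $0,1$ is a weight of an $\s_n$-module $M$ if $e_{i_1}\ldots e_{i_n}M\neq0$. Let $\ell(\mathbf i)$ be the largest $a$ such that $\pi_1\ldots\pi_a$ is a subsequence of $\mathbf i$, not necessarily consecutive.

\begin{lemma}\label{lwt}
Let $\mathbf i$ be a weight of $D^\mu$. If $D^\mu$ occurs in $S(\la)$, then the nodes of $\la$ can be numbered $1,\ldots,n$, increasing along rows, so that node number $t$ has bar-residue $i_t$. In particular $w(\mu)\leq\ell(\mathbf i)$.
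\end{lemma}

\begin{proof}
By exactness $\mathbf i$ is a weight of $S(\la)$, so Lemma \ref{lbr} gives the numbering. For the last claim read the first row.
\end{proof}

\section{Tilting modules}\label{s3}

Let $V$ be the natural module of $GL_N$ over $F$, with weights $\eps_1,\ldots,\eps_N$. For a dominant weight $\mu$ let $T_N(\mu)$ be the indecomposable tilting module of highest weight $\mu$. We put $T_N(\mu):=0$ if $\mu$ is a partition with more than $N$ parts. Tensor products of tilting modules are tilting. If $\mu\in\Par_2(n)$ and $P^\mu$ is the projective cover of $D^\mu$ over $F\s_n$, then by \cite{d,e}
\begin{equation}\label{eT}
V^{\otimes n}\otimes_{F\s_n}P^\mu\cong T_N(\mu).
\end{equation}

\begin{lemma}\label{lT}
Let $\mu\in\Par_2(n)$.
\begin{enumerate}
\item[(i)] $V\otimes T_N(\mu)$ is the direct sum over $\eta\in\Par_2(n+1)$ of $[\mathrm{Res}_{\s_n}D^\eta:D^\mu]$ copies of $T_N(\eta)$.
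\item[(ii)] $\ch T_3(\mu)=\sum_\nu[D^\nu\circ\one_{n-|\nu|}:D^\mu]\,\ch T_2(\nu)(x_1,x_2)\,x_3^{n-|\nu|}$, where $\nu$ runs over the strict partitions of size at most $n$.
\item[(iii)] $\ch T_N(\mu)$ is a polynomial in the odd power sums.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii) use \eqref{eT}, and decompose $\mathrm{Ind}^{\s_{n+1}}P^\mu$ and $\mathrm{Res}_{\s_a\times\s_{n-a}}P^\mu$ by Frobenius reciprocity. For (iii), $\ch T_N(\mu)$ is the Frobenius characteristic of the ordinary character of $P^\mu$, which vanishes on elements of even order.
\end{proof}

The next lemma is Donkin's formula \cite[Proposition 2.1]{d}. Its hypothesis holds for $N\leq3$, see \cite[Theorem 1.1.1]{bnps}. We write $^{[1]}$ for the Frobenius twist.

\begin{lemma}\label{lD}
Let $N\leq3$ and let $\si,\ka$ be dominant weights with $1\leq\si_j-\si_{j+1}\leq2$ for $j<N$. Then $T_N(\si+2\ka)\cong T_N(\si)\otimes T_N(\ka)^{[1]}$.
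\end{lemma}

\begin{lemma}\label{lLevi}
Let $r\leq N$ and let $\al,\be$ be partitions with at most $N$ parts such that $|\be|=|\al|+1$ and $\al_j=\be_j$ for $j>r$. Then $T_N(\be)$ is a summand of $V\otimes T_N(\al)$ if and only if the same holds for $GL_r$ with $\al,\be$ replaced by their first $r$ parts.
\end{lemma}

\begin{proof}
Consider the sum of the weight spaces whose weights agree with $\al$ beyond position $r$. Every summand $T_N(\eta)$ of $V\otimes T_N(\al)$ has $\eta\unlhd\al+\eps_1$. So by \cite[Proposition 1.5]{d} it contributes $T_r((\eta_1,\ldots,\eta_r))$ if $\eta$ agrees with $\al$ beyond position $r$, and 0 otherwise. By the same result the total is $F^r\otimes T_r((\al_1,\ldots,\al_r))$.
\end{proof}

Let $\zeta\in\mathbb C$ be a primitive eighth root of unity with $\zeta+\zeta^{-1}=\sqrt2$.

\begin{lemma}\label{lzeta}
The value $\ch T_2(\nu)(\zeta,\zeta^{-1})$ is $1$, $\sqrt2$ or $2$ if $\nu_1-\nu_2$ is $0$, $1$ or $2$ respectively. It is $0$ if $\nu_1-\nu_2\geq3$.
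\end{lemma}

\begin{proof}
Twisting by the determinant we may take $\nu_2=0$. The first three modules are $F$, $V$ and $V^{\otimes2}$. In the last case Lemma \ref{lD} gives a factor $\ch T_2((k))(\zeta^2,-\zeta^2)$ with $k\geq1$, which is 0 by Lemma \ref{lT}(iii).
\end{proof}

\begin{lemma}\label{llow}
Let $\mu$ be a non-empty strict partition with $\mu_1-\mu_2\leq2$ or $1\leq\mu_2-\mu_3\leq2$. Then $w(\mu)\geq2\mu_2+\de_\mu$.
\end{lemma}

\begin{proof}
In the first case $(\mu_1,\mu_2)=\dbl(2\mu_2+\de_\mu)$ and Lemma \ref{lcut} applies. In the second case that lemma lets us assume that $\mu$ has at most three parts. For such strict partitions put
\[G_\mu(x):=\ch T_3(\mu)(\zeta x,\zeta^{-1}x,1).\]
By Lemmas \ref{lT}(ii) and \ref{lzeta}, for $a\geq1$ the coefficient of $x^a$ in $G_\mu$ is non-zero exactly when $D^\mu$ occurs in $B_a\circ\one_{|\mu|-a}$.

We can write $\mu=\dbl(b)+(2k,0,0)+(\mu_3,\mu_3,\mu_3)$ with $k\geq0$ and $b=2(\mu_2-\mu_3)+\de_\mu\in\{3,4,5,6\}$. By Lemma \ref{lD},
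\[G_\mu(x)=x^{2\mu_3}\,G_{\dbl(b)}(x)\,\ch T_3((k))(\zeta^2x^2,-\zeta^2x^2,1).\]
By Lemma \ref{lT}(iii) the last factor equals $\ch T_3((k))(0,0,1)=1$. Since $D^{\dbl(b)}=B_b$, the polynomial $G_{\dbl(b)}$ has degree $b$. So $G_\mu$ has degree $b+2\mu_3=2\mu_2+\de_\mu$, and we conclude by Lemma \ref{lind}.
\end{proof}

\section{Weights of irreducible modules}\label{s4}

For strict partitions $\nu$ and $\mu$ we say that the word $j_1\ldots j_t$ leads from $\nu$ to $\mu$ if $D^\nu$ is a composition factor of $e_{j_1}\ldots e_{j_t}D^\mu$. Such words can be concatenated, and a word leading from $\varnothing$ to $\mu$ is a weight of $D^\mu$. We will use two kinds of steps, which add a column or a horizontal domino.

\begin{lemma}\label{lcol}
Let $\nu$ be strict with $\nu_j-\nu_{j+1}$ odd for $1\leq j<h$, and let $i\equiv\nu_1\pmod 2$. For $1\leq j\leq h$ the partition $\nu+(1^j)$ is strict and the last node of its row $j$ is normal. The word consisting of $h$ letters $i$ leads from $\nu$ to $\nu+(1^h)$.
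\end{lemma}

\begin{proof}
Strictness is clear. In $\nu+(1^j)$ the last nodes of the first $j$ rows have residue $i$, so the addable nodes in these rows have residue $i+1$. Now use Lemma \ref{lK}.
\end{proof}

A strict partition $\si$ with $h$ parts has columns of every height $1,\ldots,h$. The ladder order on its columns lists one column of each height $1,2,\ldots,h$, and then the remaining ones by weakly decreasing height. A column of height $h'$ is preceded by exactly one column of each height $j<h'$. So Lemma \ref{lcol} applies at each step when the columns are added in this order. In particular $\si$ can be built from $\varnothing$ through strict partitions, one node at a time, with each new node normal.

\begin{lemma}\label{ldom}
Let $r\leq3$. Let $\ka$ and $\ka+\eps_r$ be strict partitions with at most $r$ parts, the added node being normal in $\ka+\eps_r$. Let $\nu$ be strict with
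\[\nu_j-\nu_{j+1}=1+2(\ka_j-\ka_{j+1})\qquad\text{for }1\leq j<r,\]
and let $i\equiv\nu_1\pmod2$. Then $\nu+2\eps_r$ is strict and the two-letter word $i,i+1$ leads from $\nu$ to $\nu+2\eps_r$.
\end{lemma}

\begin{proof}
If $r\geq2$ then $\ka_{r-1}-\ka_r\geq2$, so $\nu_{r-1}-\nu_r\geq5$. Thus $\nu+2\eps_r$ is strict.

We first work with $GL_r$. Write $\bar\nu:=(\nu_1,\ldots,\nu_r)=\tau+2\ka$, so that consecutive entries of $\tau$ differ by 1. By Lemma \ref{lD} we have $T_r(\tau)\otimes V^{[1]}\cong T_r(\tau+2\eps_1)$. Comparing highest weights, this is a summand of $V^{\otimes2}\otimes T_r(\tau)$. Tensoring with $T_r(\ka)^{[1]}$, we see that $T_r(\tau)\otimes(V\otimes T_r(\ka))^{[1]}$ is a summand of $V^{\otimes2}\otimes T_r(\bar\nu)$. By Lemmas \ref{lK} and \ref{lT}(i), $T_r(\ka+\eps_r)$ is a summand of $V\otimes T_r(\ka)$. Hence $T_r(\bar\nu+2\eps_r)$ is a summand of $V^{\otimes 2}\otimes T_r(\bar\nu)$, and therefore of $V\otimes T_r(\bar\eta)$ for some summand $T_r(\bar\eta)$ of $V\otimes T_r(\bar\nu)$.

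From $\bar\eta\unlhd\bar\nu+\eps_1$ we get $\bar\eta_r\geq\nu_r$. So $\eta:=(\bar\eta_1,\ldots,\bar\eta_r,\nu_{r+1},\nu_{r+2},\ldots)$ is a partition. By Lemmas \ref{lLevi} and \ref{lT}(i), with $N$ large, $\eta$ is strict and there are letters $j_1$ and $j_2$ leading from $\nu$ to $\eta$ and from $\eta$ to $\nu+2\eps_r$. By block decomposition $\{j_1,j_2\}=\{0,1\}$.

It remains to check that $j_1=i$. For a partition $\al$ with at most $r$ parts let $c(\al)$ be the number of $t\leq r$ with $\al_t+1-t\equiv i\pmod2$. Adding a node of residue $i$ lowers $c$ by 1, and adding a node of residue $i+1$ raises it by 1. The multiset of residues of $\bar\eta$ is that of $\bar\nu$ together with $j_1$. Since $c(\bar\eta)\leq r=c(\bar\nu)$, we must have $j_1=i$.
\end{proof}

\begin{lemma}\label{lup}
Let $\mu=\si+2\ka$, where $\si\neq\varnothing$ and $\ka$ are strict, $\si_1-\si_2\leq2$ and $\ka_4=0$. If $\ka_3>0$ assume also that $\si_3>0$, $\si_2-\si_3\leq2$ and $|\ka|\leq\si_2+1$. Then
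\[w(\mu)\leq\max\{\si_1+\si_2,\ \lceil2(\si_1+2|\ka|)/3\rceil\}.\]
\end{lemma}

\begin{proof}
Let $m:=\si_2$ and $d:=|\ka|$. In ladder order $\si$ has first a column of height 1, then $m$ columns of height at least 2, which we call long, and finally $\si_1-\si_2-1\leq1$ columns of height 1. Build $\ka$ by adding normal nodes as above, and replace each node by a domino in the same row. We merge the two sequences as follows:
\begin{itemize}
\item if $d\leq m$, put one domino immediately before each of the first $d$ long columns,
\item if $d>m\geq1$, put one domino immediately before each of the first $m-1$ long columns, two immediately before the last long column and the rest immediately after it,
\item if $d>m=0$, put all dominoes immediately after the first column.
\end{itemize}

Each partial sum has the form $\si^*+2\ka^*$, where $\si^*$ and $\ka^*$ are partial sums of the two sequences. Dominoes do not change the parities of the parts, so Lemma \ref{lcol} applies to each column. When a domino is added, exactly one column of height 1 has been used, so that $\si^*_1-\si^*_2=1$. If $\ka_3>0$, then by assumption the only columns of height 2 are the first long column and possibly the last one. In this case every domino in row 3 lies between the first and the last long column, because $d\leq m+1$. For such dominoes we therefore also have $\si^*_2-\si^*_3=1$. So Lemma \ref{ldom} applies to each domino, with $r$ its row and with the first $r$ parts of $\ka^*$ in place of $\ka$.

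We obtain a weight $\mathbf i$ of $D^\mu$. It consists of $R:=\si_1+2d$ runs of equal letters, the letters of the runs being $0,1,0,1,\ldots$. The runs coming from long columns have length at least 2 and all the others have length 1.

We compute $\ell(\mathbf i)$ by matching the letters $\pi_1,\pi_2,\ldots$ greedily from the left. The first run matches $\pi_1$. Call a run fresh if, when it is reached, the next two letters to be matched both equal its letter. The second run is fresh. A fresh run of length at least 2 matches two letters, and the next run is again fresh. A fresh run of length 1 matches one letter. The two runs after it match no letter and one letter respectively, whatever their lengths, and the run after those is fresh.

{\bf Case 1:} $d\leq m$. Each long column, together with the domino before it if there is one, matches two letters. So $\ell(\mathbf i)=1+2m+(\si_1-\si_2-1)=\si_1+\si_2$.

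{\bf Case 2:} $d>m$. The long runs, if any, are those numbered $3j+1$ for $1\leq j<m$ and the one numbered $3m+3$. So all runs with number congruent to 2 modulo 3 have length 1. Thus each run with number not divisible by 3 matches one letter and the others match none. This gives $\ell(\mathbf i)=\lceil2R/3\rceil$.

In both cases we conclude by Lemma \ref{lwt}.
\end{proof}

\section{Proof of Theorem \ref{ttriv}}\label{s5}

The main step is the next lemma. Its proof rests on the identity \eqref{eh}, which is an instance of Higman's description of the maps that factor through a projective module.

\begin{lemma}\label{ltriv}
Let $n\geq1$ and $a=\lceil2n/3\rceil$. Then $\one_n$ is a composition factor of $B_a\circ\one_{n-a}$.
\end{lemma}

\begin{proof}
Let $E$ be the natural $SL_2$-module, with basis $x,y$ and invariant alternating form given by $\langle x,y\rangle=1$. Let $\ev:E\otimes E\to F$ be this form and define $\coev:F\to E\otimes E$ by $1\mapsto x\otimes y+y\otimes x$. Then
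\begin{equation}\label{ezig}
(\ev\otimes\id_E)(\id_E\otimes\coev)=\id_E.
\end{equation}

Call a homomorphism of tilting $SL_2$-modules negligible if it factors through a tilting module whose character vanishes at $(\zeta,\zeta^{-1})$. Sums of negligible maps are negligible, and so are their composites and tensor products with arbitrary homomorphisms of tilting modules. By Lemma \ref{lzeta} and the Krull--Schmidt theorem $\id_E$ is not negligible. We write $\bHom$ for $SL_2$-homomorphisms modulo negligible ones.

{\bf Step 1:} the module. Let $X:=Fo\oplus E$, where $o$ is an $SL_2$-fixed vector of degree 0 and $E$ has degree 1. Let $X_a$ be the degree $a$ part of $X^{\otimes n}$ and let $Y:=E^{\otimes a}$. The group $\s_n$ acts on $X_a$ by permuting the factors, and
\[\bHom(Y,X_a)\cong\bHom(Y,E^{\otimes a})\circ\one_{n-a}.\]
By \eqref{eT} the multiplicity of $D^\nu$ in $\bHom(Y,E^{\otimes a})$ is $\dim\bHom(Y,T_2(\nu))$. By Lemma \ref{lzeta} this is 0 unless $\nu=\dbl(a)$. So it is enough to find a trivial composition factor in $\bHom(Y,X_a)$.

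{\bf Step 2:} transpositions. For $z\in E$ define $\partial_z:X\to X$ by $\partial_zo=z$ and $\partial_zE=0$. Let it act on tensor powers of $X$ as the sum of its actions on the factors. This gives maps $\partial:E\otimes X^{\otimes n}\to X^{\otimes n}$ commuting with $SL_2$ and $\s_n$. In characteristic 2 we have $\partial_z^2=0$, so
\[\partial_z\partial_{z'}=\langle z,z'\rangle C,\qquad\text{where }C:=\partial_x\partial_y.\]

Define $h:X\otimes X\to X\otimes X$ to be 0 in degrees 0 and 1, and $h(z\otimes z'):=\langle z,z'\rangle\,o\otimes o$ for $z,z'\in E$. If $s$ exchanges the two factors then
\begin{equation}\label{eh}
1+s=Ch+\partial_xh\partial_y+\partial_yh\partial_x+hC.
\end{equation}
Indeed, in degree 0 both sides vanish, as $\ev\,\coev=0$. In degree 1 only the two middle terms contribute, and their sum sends both $z\otimes o$ and $o\otimes z$ to $z\otimes o+o\otimes z$. In degree 2 the right-hand side sends $z\otimes z'$ to $\langle z,z'\rangle(x\otimes y+y\otimes x)=z\otimes z'+z'\otimes z$.

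The right-hand side of \eqref{eh} is the double commutator $[\partial_x,[\partial_y,h]]$. So \eqref{eh} also holds on $X^{\otimes n}$, with $s$ and $h$ acting on any two adjacent factors.

Let $Z$ be the $\s_n$-submodule of those $f\in\Hom_{SL_2}(Y,X_a)$ for which $f':=\partial(\id_E\otimes f)$ is negligible. It contains all negligible maps. For $f\in Z$ the maps
\begin{align*}
(\partial_xh\partial_y+\partial_yh\partial_x)f&=\partial(\id_E\otimes hf')(\coev\otimes\id_Y),\\
Cf(\ev\otimes\id_Y)&=\partial(\id_E\otimes f')
\end{align*}
are negligible. Since $a\geq1$, the map $\ev\otimes\id_Y$ has a right inverse by \eqref{ezig}, so $Cf$ is negligible too. By \eqref{eh},
\begin{equation}\label{einv}
(1+s)f-Chf\text{ is negligible for all }f\in Z.
\end{equation}

{\bf Step 3:} a non-zero invariant map on $Z$. Write $n=3u+q$ with $0\leq q\leq2$, so that $a=2u+q$. Divide the factors of $X^{\otimes n}$ into $u$ blocks of size 3 and a last block of size $q$.

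Let $\theta:=1+(1\,2\,3)+(1\,3\,2)\in F\s_3$. This is a primitive idempotent for the trivial module. So its image on $E^{\otimes3}$ is $T_2((3))$, and it acts on $E^{\otimes3}$ as a negligible map. Define $v_3:E\otimes E\to X^{\otimes3}$ by $v_3(z\otimes z'):=\theta(o\otimes z\otimes z')$. Then $\partial(\id_E\otimes v_3)$ is the action of $\theta$ on $E^{\otimes3}$. Let $v_q:E^{\otimes q}\to X^{\otimes q}$ be the inclusion, which is killed by every $\partial_z$. Expanding $\partial$ as a sum over the blocks, we find that
\[v:=v_3^{\otimes u}\otimes v_q\in Z.\]

Define $\phi_3:X^{\otimes3}\to F$ to be 0 outside degree 2, and to send each of $o\otimes z\otimes z'$, $z\otimes o\otimes z'$ and $z\otimes z'\otimes o$ to $\langle z,z'\rangle$. Then $\phi_3v_3=3\,\ev=\ev$. Also $\phi_3\partial_z=0$, because a pure tensor of degree 1 contributes two equal terms. Let $\phi_q$ be the projection of $X^{\otimes q}$ onto $E^{\otimes q}$, followed by $\ev$ if $q=2$. Its target $W$ is $E$ if $q=1$ and $F$ otherwise, and $\phi_qC=0$ on $X^{\otimes q}$. Put $\phi:=\phi_3^{\otimes u}\otimes\phi_q$.

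Expand $C=\partial_x\partial_y$ as a sum over pairs of blocks. Each term involving a block of size 3 is killed by $\phi_3$, and the remaining term is killed by $\phi_q$. So $\phi C=0$. By \eqref{einv} the map $f\mapsto\phi f$ thus induces an $\s_n$-invariant linear map from the image of $Z$ in $\bHom(Y,X_a)$ to $\bHom(Y,W)$.

This map sends $v$ to $\ev^{\otimes\lfloor a/2\rfloor}\otimes\id_W$. By \eqref{ezig}, $\ev^{\otimes\lfloor a/2\rfloor}\otimes\id_E$ is a split surjection onto $E$, so it is not negligible. Hence $\phi v$ is not negligible either. So a submodule of $\bHom(Y,X_a)$ has a trivial quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ttriv}]
Let $a:=\lceil2n/3\rceil$ and $c:=\lfloor n/3\rfloor=n-a$, so that $\ga(n)=(a,\ga(c))$.

Assume that $\one_n$ occurs in $S(\la)$. Its weight is $0101\ldots$. By Lemma \ref{lwt} the nodes of $\la$ can be numbered, increasing along rows, so that those with odd numbers are exactly those of bar-residue 0. We show by induction on $n$ that a partition with such a numbering is at most $\ga(n)$ lexicographically.

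Let $t_1<t_2<\ldots$ be the numbers in the first row, and let $b_1<b_2<\ldots$ be the positive integers not divisible by 3. The number $t_1$ is odd and the differences $t_{j+1}-t_j$ are alternately odd and even, starting with an odd one. So the numbers $t_j-b_j$ are even, non-negative and weakly increasing. As $b_{a+1}>n$ we get $\la_1\leq a$. If $\la_1=a$, then $b_a\geq n-1$ forces $t_j=b_j$ for all $j$. The other rows then contain the numbers $3,6,\ldots,3c$. Dividing these by 3 preserves their parities, so $(\la_2,\la_3,\ldots)$ is at most $\ga(c)$ by induction.

Now let $n\geq3$ and let $\one_c$ occur in $S(\nu)$. By Lemma \ref{ltriv}, $\one_n$ occurs in $S((a))\circ S(\nu)$. By Lemma \ref{lQ} and the Pieri rule for $Q$-functions \cite[III.8]{mac}, this product is a linear combination of modules $S(\la)$ with $\la/\nu$ a horizontal strip. So $\one_n$ occurs in one of these. Such a $\la$ has $\la_{j+1}\leq\nu_j$ for all $j$. Hence $\la_1\geq a$, with equality only for $\la=(a,\nu)$. Since we have shown that $\la_1\leq a$, the module $\one_n$ occurs in $S((a,\nu))$.

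This is the second statement. As $B_1$ and $B_2$ are trivial, it shows by induction that $\one_n$ occurs in $S(\ga(n))$.
\end{proof}

\section{Proofs of Theorems \ref{tmain}, \ref{tw} and \ref{tsquare}}\label{s6}

\begin{proof}[Proof of Theorem \ref{tw}]
By Lemma \ref{lcut} and Theorem \ref{ttriv} we have $w(\mu)\geq w((\mu_1))=\lceil2\mu_1/3\rceil$.

Put $k_j:=\lfloor(\mu_j-\mu_{j+1}-1)/2\rfloor$ if $\mu_j>0$ and $k_j:=0$ otherwise. For $\ka=(k_1)$ and $\si=\mu-2\ka$ we have $\si_1+\si_2=2\mu_2+\de_\mu$ and $\si_1+2|\ka|=\mu_1$. So Lemma \ref{lup} gives the second inequality. By Lemma \ref{llow} it is an equality if $\mu_1-\mu_2\leq2$ or $1\leq\mu_2-\mu_3\leq2$. If $\mu_2=\mu_3$ then $\mu_2=0$, and equality holds since $\de_\mu\leq\lceil2\mu_1/3\rceil$.

Now let $\mu_1-\mu_2\geq3$ and $\mu_2-\mu_3\geq3$, so that $k_1,k_2\geq1$. Starting from $\ka=(k_1)$, add $(1,1)$ to $\ka$ a total of $k_2$ times, and then add $(1,1,1)$ a total of $k_3$ times. At each stage $\ka$ and $\si:=\mu-2\ka$ are strict and $\si_1-\si_2\leq2$. The number $t:=\si_1+\si_2$ drops by 4 at each step.

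At the last stage $\si_j-\si_{j+1}\leq2$ for $j\leq3$, so $\si_3+\si_4\geq t-8$. Since also $|\ka|\geq3$, we then have $n\geq2t-2$. So there is a first stage with $t\leq n/2+2$, and we fix it. If it is the initial stage then Lemma \ref{lup} gives $w(\mu)\leq\max\{n/2+2,\lceil2\mu_1/3\rceil\}$.

Otherwise $t+4>n/2+2$, so that
\[n\leq2t+3\leq4\si_2+7.\]
If $\ka_3>0$ then $\si_3>0$, $\si_2-\si_3\leq2$ and $|\ka|\geq6$. Further
\[2|\ka|\leq n-t-\si_3\leq t+3-\si_3\leq\si_2+7,\]
which gives $|\ka|\leq\si_2+1$. Thus Lemma \ref{lup} applies whether or not $\ka_3>0$. The number $R:=\si_1+2|\ka|$ satisfies $R\leq n-\si_2\leq(3n+7)/4$, so
\[\lceil2R/3\rceil\leq(2R+2)/3\leq n/2+11/6.\]
It follows that $w(\mu)\leq n/2+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
We have to decide when $w(\mu)\geq a$. Since $a>n/2+2$ this can be read off from Theorem \ref{tw}, noting that $2\mu_2+\de_\mu=\mu_1+\mu_2$ if $\mu_1-\mu_2\leq2$.
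\end{proof}

\begin{proof}[Proof of Theorem \ref{tsquare}]
We first show that $\mu_1-\mu_2\geq3$ implies $w(\mu)\leq(2n+2)/3$, that is $w(\mu)\leq\lceil2n/3\rceil$. If $\mu_2-\mu_3\leq2$ then
\[n\geq(\mu_2+\de_\mu+2)+\mu_2+(\mu_2-2),\]
so $2\mu_2+\de_\mu\leq(2n+2)/3$. If $\mu_2-\mu_3\geq3$ then $n\geq9$, so $n/2+2\leq(2n+2)/3$. In both cases the claim follows from Theorem \ref{tw}.

If $\mu_1-\mu_2\leq2$ then $w(\mu)=\mu_1+\mu_2$ by the same theorem. So $w(\mu)\geq a$ exactly when $\mu=(\dbl(b),\nu)$ with $b\geq a$. For such $b$ we have $3b\geq2n+3$, whence $n-b<\lfloor(b-1)/2\rfloor$. Thus $(\dbl(b),\nu)$ and $(b,\nu)$ are both strict for every $\nu\in\Par_2(n-b)$, and the numbers of rows and of columns agree. The rows are linearly independent by Lemma \ref{lQ}.
\end{proof}

\appendix

\section{Examples}\label{app}

Let $n=17$ and $a=11$. By Theorems \ref{tmain} and \ref{tw}, exactly five modules $D^\mu$ with $\mu_1-\mu_2\geq3$ occur in the spin representations with $\la_1\geq11$:
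\[\begin{array}{c|ccccc}
\mu&(17)&(16,1)&(9,5,3)&(8,5,4)&(8,5,3,1)\\ \hline
w(\mu)&12&11&12&11&11
\end{array}\]
This agrees with the decomposition of $S((11,5,1),0)$ given in \cite[Section 1]{m1}. Its only factors with $\mu_1-\mu_2\geq3$ are $D^{(17)}$ and $D^{(9,5,3)}$.

The first rows containing the trivial module are as follows for some small $n$:
\[\begin{array}{c|cccccc}
n&6&7&8&9&17&26\\ \hline
\ga(n)&(4,2)&(5,2)&(6,2)&(6,2,1)&(12,4,1)&(18,6,2)
\end{array}\]
For $6\leq n\leq8$ these entries can be compared with \cite[Theorem 1.4]{m1}.

Finally, starting from the example $(11,5,1)$ of \cite{m1}, Theorem \ref{ttriv} shows that the trivial module occurs in $S(\la,\eps)$ for all
\[\la=(34\cdot3^k,\ldots,102,34,11,5,1),\qquad k\geq0.\]
The doubles of all these partitions are strict. So for each number of parts greater than two there is a partition with strict double whose spin representation has a trivial composition factor.

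\begin{thebibliography}{99}

\bibitem{bnps} C.~P. Bendel, D.~K. Nakano, C. Pillen and P. Sobaje, On Donkin's tilting module conjecture I: lowering the prime, arXiv:2103.14164.

\bibitem{ben} D. Benson, Spin modules for symmetric groups, {\em J. London Math. Soc.} (2) {\bf 38} (1988), 250--262.

\bibitem{be} D. Benson and P. Etingof, Symmetric tensor categories in characteristic 2, arXiv:1807.05549.

\bibitem{bo} C. Bessenrodt and J.~B. Olsson, The 2-blocks of the covering groups of the symmetric groups, {\em Adv. Math.} {\bf 129} (1997), 261--300.

\bibitem{bk} J. Brundan and A. Kleshchev, Modular Littlewood--Richardson coefficients, {\em Math. Z.} {\bf 232} (1999), 287--320.

\bibitem{c1} K. Coulembier, Inductive systems of the symmetric group, polynomial functors and tensor categories, arXiv:2406.00892.

\bibitem{c2} K. Coulembier, Maximal ideals in the finitary symmetric group algebra in characteristic two, arXiv:2608.18782.

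\bibitem{d} S. Donkin, On tilting modules for algebraic groups, {\em Math. Z.} {\bf 212} (1993), 39--60.

\bibitem{e} K. Erdmann, Symmetric groups and quasi-hereditary algebras, in {\em Finite dimensional algebras and related topics}, Kluwer, 1994, 123--161.

\bibitem{f} M. Fayers, Irreducible projective representations of the symmetric group which remain irreducible in characteristic 2, arXiv:1608.04502.

\bibitem{jk} G. James and A. Kerber, {\em The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem{k} A. Kleshchev, On decomposition numbers and branching coefficients for symmetric and special linear groups, {\em Proc. London Math. Soc.} (3) {\bf 75} (1997), 497--558.

\bibitem{mac} I.~G. Macdonald, {\em Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem{m1} L. Morotti, Decomposition numbers of 2-parts spin representations of symmetric groups in characteristic 2, arXiv:2303.00629.

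\bibitem{m2} L. Morotti, Irreducible tensor products for alternating groups in characteristic 2, arXiv:2105.03348.

\bibitem{m3} L. Morotti, Generalised row and column removal results for decomposition numbers of spin representations of symmetric groups in characteristic 2, arXiv:2312.12955.

\bibitem{schur} I. Schur, \"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen, {\em J. Reine Angew. Math.} {\bf 139} (1911), 155--250.

\bibitem{s} J.~R. Stembridge, Shifted tableaux and the projective representations of symmetric groups, {\em Adv. Math.} {\bf 74} (1989), 87--134.

\bibitem{wales} D.~B. Wales, Some projective representations of $S_n$, {\em J. Algebra} {\bf 61} (1979), 37--57.

\end{thebibliography}

\end{document}
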